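\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
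\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\rH}{\mathrm H}
\newcommand{\KU}{\mathrm{KU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Weakly integrable Tonelli Hamiltonians]{On the manifolds that carry weakly integrable Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J51, 37J35; Secondary 53C30, 57R25}

\begin{abstract}
A Tonelli Hamiltonian on the cotangent bundle of a closed $n$-manifold is weakly integrable if it has $n$ everywhere independent integrals of motion, not necessarily in involution. We determine all the manifolds that carry such a system. They form an explicit class of homogeneous spaces, and each is finitely covered by a product of a compact Lie group and copies of $S^7$. We also show that independence at a single point of a Mather set forces that set to be an invariant Lagrangian graph, on which the integrals generate a transitive compact Lie group. As a byproduct we classify the closed manifolds that are parallelized by Killing vector fields.
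\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Liouville--Arnol'd theorem \cite{Arnold} describes a Hamiltonian system with $n$ degrees of freedom and $n$ independent integrals of motion in involution: the compact connected level sets of the integrals are Lagrangian tori, and the motion on them is linear. Sorrentino \cite{Sor} found that for convex Hamiltonians a good part of this picture survives when the integrals do not commute.

Throughout, $M$ is a closed connected manifold of dimension $n$. A \emph{Tonelli Hamiltonian} is a $C^2$ function $H:T^*M\to\R$ that is superlinear and has positive definite Hessian $\partial_p^2H$ in each fibre. An \emph{integral} is a $C^2$ function $F$ with $\{H,F\}=0$. We write $X_F$ and $\Phi_F^t$ for its Hamiltonian vector field and flow. As in \cite{Sor}, $H$ is \emph{weakly integrable} if it has $n$ integrals whose differentials are independent at every point.

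\medskip
\noindent\textbf{Theorem} (Sorrentino \cite[Theorems 3.1 and 3.3]{Sor}).
\emph{Let $H$ be a weakly integrable Tonelli Hamiltonian. For each $c\in\rH^1(M;\R)$ the Mather set $\cM_c^*$ is an invariant Lagrangian graph of class $c$. If $b_1(M)=n$, then $M$ is a torus and $H$ is integrable in the sense of Liouville.}
\medskip

Butler and Sorrentino \cite{BS} showed that for the first assertion it is enough to have independence along the whole Mather set under consideration. They showed that the motion on the graph is then a rotation in the fibres of a principal torus bundle, and they derived restrictions on $M$, notably in dimension at most four. The examples given in \cite{Sor} are the left-invariant metrics on compact Lie groups.

In Liouville's theorem the invariant manifolds are tori. What are they when involution is dropped? Our first result answers this under the weakest form of the independence hypothesis.

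\begin{theorem}[Homogeneous Liouville theorem]\label{thmA}
Let $H$ be a Tonelli Hamiltonian and $c\in\rH^1(M;\R)$. Suppose that $n$ integrals are independent at \emph{one} point of $\cM_c^*$. Then:
\begin{itemize}
\item[i)] $\Lambda_c:=\cM_c^*$ is a $C^1$ Lagrangian graph over $M$. It equals the Aubry set, and it is the only invariant Lipschitz Lagrangian graph of class $c$.
\item[ii)] The limit
\[
Q=\lim_{T\to+\infty}\frac1T\int_0^T(\Phi_H^t|_{\Lambda_c})^*\,\partial_p^2H\;dt
\]
exists and is dual to a continuous Riemannian metric on $\Lambda_c$. The flow of every integral acts on $\Lambda_c$ by isometries.
\item[iii)] The closed group $G$ of isometries generated by these flows is a compact connected Lie group, and $\Lambda_c$ is equivariantly $C^1$ diffeomorphic to a homogeneous space $G/K$. The flow of $H$ is a one-parameter subgroup of the centre of $G$.
\end{itemize}
\end{theorem}

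Every compact homogeneous space $G/K$, with every central one-parameter subgroup, occurs in this way. Moreover the Mather set cannot be replaced by the Aubry set in the hypothesis. See Appendix \ref{app} for both facts.

Independence along all of $\Lambda_c$ is far more restrictive. To describe it we need a definition.

\begin{definition}\label{defstd}
A pair $\fk\subset\fg$ of compact Lie algebras is \emph{standard} if there is a surjective homomorphism
\[
\fg\longrightarrow \fh\oplus\so(8)^{a}\oplus\so(7)^{b}
\]
that maps $\fk$ isomorphically onto $\fh\oplus\so(7)^a\oplus\fg_2^{\,b}$. Here $\fh$ is any compact Lie algebra, $a,b\geq0$, and $\so(7)\subset\so(8)$, $\fg_2\subset\so(7)$ are the usual inclusions.
\end{definition}

\begin{theorem}[Classification]\label{thmB}
The following are equivalent.
\begin{itemize}
\item[a)] $T^*M$ carries a weakly integrable Tonelli Hamiltonian.
\item[b)] $T^*M$ carries a Tonelli Hamiltonian with $n$ integrals that are independent along one of its Mather sets.
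\item[c)] Some Riemannian metric on $M$ has $n$ Killing fields that are linearly independent at every point.
\item[d)] $M$ is diffeomorphic to $G/K$, where $G$ is a compact connected Lie group and $K$ is a closed subgroup with $(\fg,\fk)$ standard.
\end{itemize}
When they hold, $M$ has a finite cover diffeomorphic to
\[
\T^{\,b_1(M)}\times L\times (S^7)^m,
\]
with $L$ a compact simply connected Lie group and $m\geq0$. Every such product satisfies \emph{a)}.
\end{theorem}

So, up to finite covers, $S^7$ is the only factor missing from the examples of \cite{Sor}. We also obtain the optimal form of the second assertion of Sorrentino's theorem.

\begin{corollary}\label{corC}
Let $H$ be a weakly integrable Tonelli Hamiltonian. If $b_1(M)\geq n-2$, or if $M$ is aspherical, then $M$ is a torus and $H$ is integrable in the sense of Liouville. The bound $n-2$ cannot be lowered.
\end{corollary}

\begin{remark}
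(i) It is conjectured in \cite{BS} that $b_1(M)\leq n$, with equality only for tori, whenever there are $n$ integrals independent on a dense open set. Theorem \ref{thmA} proves this as soon as that set meets some Mather set (Remark \ref{remb1}). The remaining case is not treated here. In Proposition \ref{propreg} we answer the question of \cite{BS} on the regularity of Mather's $\alpha$-function.

(ii) For $n\leq3$, the arXiv version of \cite{BS} lists only tori. One must add $S^3$ and its homogeneous quotients; compare \cite[Proposition A.1]{Sor}. No result of \cite{BS} is used below, although Lemma \ref{lemqp} borrows an idea from that paper.

(iii) Manifolds with an \emph{orthonormal} frame of Killing fields were studied by D'Atri and Nickerson \cite{DN}, who showed that they are locally symmetric, and the simply connected ones were classified by Berestovski\u\i\ and Nikonorov \cite{BN}. Condition c) involves no lengths or angles, and it does not imply local symmetry. In algebraic form it is the criterion of Kobayashi and Yoshino \cite[\S5]{KY} for the tangential space of $G_\C/K_\C$ to have a compact quotient. Obstructions to that criterion, which settle various families of pairs, are in \cite{KY,Tojo,KMT}. Proposition \ref{key} below decides it for all pairs $(G,K)$.
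\end{remark}

The proofs rest on three facts:
\begin{itemize}
\item the time average of the twist $\partial_p^2H$ is a symplectic invariant, so the integrals act by isometries [Proposition \ref{propQ}];
\item a homogeneous Riemannian manifold of finite volume is compact, so the regular part of the Mather set is all of it [Lemma \ref{lemvol}];
\item a subspace of $\fg$ complementary to all conjugates of $\fk$ exists only for standard pairs [Proposition \ref{key}].
\end{itemize}

Section \ref{secmather} contains the dynamical arguments. In Section \ref{secmain} we prove the results stated above, assuming Proposition \ref{key}, whose proof occupies Section \ref{seckey}. Examples are collected in Appendix \ref{app}.

\section{Mather sets and the group generated by the integrals}\label{secmather}

Let $\pi:T^*M\to M$ be the projection and write $\Phi^t=\Phi_H^t$. The Mather set $\cM_c^*\subset T^*M$ is the closure of the union of the supports of the $c$-minimizing invariant probability measures. It is contained in the Aubry set $\cA_c^*$. We use the following facts \cite{Mather,Fathi,Sor}.
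\begin{itemize}
\item Both sets are non-empty, compact and invariant, and recurrent points are dense in $\cM_c^*$.
\item $\cA_c^*$ lies in the graph of a Lipschitz closed $1$-form $\eta$ of class $c$. It also lies in every invariant Lipschitz Lagrangian graph of class $c$.
\item Both sets are invariant under the flow of every integral (\cite[Lemma 2.2]{Sor}; see also \cite{Bernard}).
\end{itemize}

The flow of an integral is complete, since it preserves the compact levels of $H$. Let $\Gamma$ be the group generated by all these flows. It contains $\Phi^t$, and its elements are $C^1$ symplectomorphisms commuting with $\Phi^t$.

In this section $F_1,\dots,F_n$ are integrals that are independent at a point $z_0\in\cM_c^*$, and $O=\Gamma z_0\subset\cM_c^*$.

\begin{lemma}\label{lemorbit}
$O$ is a connected $C^1$ Lagrangian submanifold, and $\pi$ maps it diffeomorphically onto an open subset of $M$.
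\end{lemma}

\begin{proof}
As in \cite[Lemma 3.4]{Sor}, consider
\begin{equation}\label{chart}
\Theta(t_1,\dots,t_n)=\Phi_{F_n}^{t_n}\circ\dots\circ\Phi_{F_1}^{t_1}(z_0).
\end{equation}
Near $0$ this is a $C^1$ immersion with values in the graph of $\eta$. Since $\eta$ is Lipschitz, no non-zero tangent vector of the image is vertical, so $\pi\circ\Theta$ is a local diffeomorphism. Hence, near $z_0$, the sets $O$ and $\cA_c^*$ both coincide with the graph of $\eta$, which is $C^1$ and Lagrangian there. Applying $\Gamma$, we see that $O$ is a $C^1$ Lagrangian submanifold near each of its points. It is transverse to the fibres because it lies in a Lipschitz graph, and it is connected because $\Gamma$ is generated by flows.
\end{proof}

The fields $X_i=X_{F_i}$ are tangent to $O$ and invariant under $\Phi^t$. Let $O_0$ be the component of $z_0$ in the open subset of $O$ where they are independent. It is $\Phi^t$-invariant.

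\begin{lemma}\label{lemqp}
The flow $\Phi^t|_{O_0}$ is dense in a compact abelian group acting continuously on $O_0$. In particular, compact subsets of $O_0$ have relatively compact orbits in $O_0$, and the time averages of any continuous function on $O_0$ converge locally uniformly.
\end{lemma}

\begin{proof}
Following \cite{BS}, give $O_0$ the Riemannian metric for which the $X_i$ are orthonormal. Then $\Phi^t$ acts by isometries. The isometry group of a connected locally compact metric space is locally compact and acts properly (van Dantzig--van der Waerden; see \cite[Ch.~I, \S4]{KN}). By Weil's lemma \cite[\S9]{HR}, a one-parameter subgroup of a locally compact group is either a closed embedding of $\R$ or has compact closure. The first case is excluded by properness, because $O_0$ is open in $\cM_c^*$ and so contains a recurrent point. Time averages then converge to averages with respect to Haar measure.
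\end{proof}

Identify $T_zO$ with $T_{\pi(z)}M$ by $D\pi$. Then $q=\partial_p^2H$ is a continuous positive definite section of $S^2TO$. Put
\[
Q_T=\frac1T\int_0^T(\Phi^t)^*q\,dt .
\]

\begin{proposition}\label{propQ}
As $T\to+\infty$, $Q_T$ converges locally uniformly on $O$ to a continuous, positive definite, $\Gamma$-invariant section $Q$ of $S^2TO$.
\end{proposition}

\begin{proof}
On $O_0$ write $q=\sum q^{ij}X_i\otimes X_j$. The coefficients of $Q_T$ are the time averages of the $q^{ij}$. By Lemma \ref{lemqp}, $Q_T$ converges locally uniformly on $O_0$ to a positive definite $Q$.

To prove invariance we use the cocycle familiar from the construction of Green bundles. The symplectic form identifies each Lagrangian complement of $T_zO$ with $T_z^*O$, and any other Lagrangian complement is the graph of a symmetric map $T_z^*O\to T_zO$. So the Lagrangian complements form an affine space over $S^2T_zO$, naturally with respect to symplectic maps. Let $V$ be the field of vertical subspaces along $O$. For $\psi\in\Gamma$ put
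\[
b_\psi=V-\psi^*V .
\]
This is a continuous section of $S^2TO$, and $b_{\psi\circ\chi}=b_\chi+\chi^*b_\psi$.

In canonical coordinates, $(D\Phi^t)^{-1}$ sends a vertical vector $(0,\xi)$ to
\[
\big(-t\,\partial_p^2H\,\xi+o(t),\ \xi+O(t)\big).
\]
Hence $b_{\Phi^t}=tq+o(t)$, if the sign in the identification above is chosen so that $V_z=T^*_{\pi(z)}M$ pairs with $T_zO$ in the usual way. The cocycle identity now gives $b_{\Phi^T}=TQ_T$. Applying it to $\psi\circ\Phi^T=\Phi^T\circ\psi$, we get
\[
\psi^*Q_T-Q_T=\frac1T\big((\Phi^T)^*b_\psi-b_\psi\big).
\]
The right-hand side tends to $0$ locally uniformly on $O_0$: the frame $X_i$ is invariant, and orbits stay in compact subsets of $O_0$. So $Q_T$ converges locally uniformly on $\psi(O_0)$, and its limit satisfies $\psi^*Q=Q$ on $O_0$. The sets $\psi(O_0)$ cover $O$. Finally $(\psi\chi)^*Q=Q=\chi^*Q$ on $O_0$, which says that $\psi^*Q=Q$ on $\chi(O_0)$, for all $\psi,\chi\in\Gamma$.
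\end{proof}

\begin{lemma}\label{lemvol}
$O$ is compact.
\end{lemma}

\begin{proof}
A positive definite section $P$ of $S^2TO$ is dual to a metric with volume density $(\det P)^{-1/2}$. Let $\operatorname{vol}(P)$ be its total volume. Since $\partial_p^2H$ is bounded below on the compact set $\cM_c^*$, we have $\operatorname{vol}(q)<\infty$. Also $\operatorname{vol}((\Phi^t)^*q)=\operatorname{vol}(q)$ for all $t$. The function $P\mapsto(\det P)^{-1/2}$ is convex, so $\operatorname{vol}(Q_T)\leq\operatorname{vol}(q)$. By Fatou's lemma, $\operatorname{vol}(Q)<\infty$.

Choose $\varepsilon>0$ so that the closed $Q$-ball of radius $2\varepsilon$ about $z_0$ is compact. By homogeneity all closed balls of radius $2\varepsilon$ are compact, and all balls of radius $\varepsilon$ have the same positive volume. So a maximal $2\varepsilon$-separated set is finite, and finitely many compact balls cover $O$.
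\end{proof}

\section{Homogeneity and classification}\label{secmain}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemmata \ref{lemorbit} and \ref{lemvol}, $\pi(O)$ is open and closed in $M$. So $O$ is the whole graph of $\eta$, and $O=\cM_c^*=\cA_c^*$. This gives i), and ii) is Proposition \ref{propQ}.

The closure $G$ of $\Gamma|_{\Lambda_c}$ in the isometry group is compact and connected, and it acts effectively and transitively on a connected manifold. It is therefore a Lie group \cite[Ch.~VI]{MZ}. If $K$ is the stabilizer of $z_0$, the orbit map $G/K\to\Lambda_c$ is a homeomorphism.

For each integral $F$ write $\Phi_F^t|_{\Lambda_c}=\exp(t\xi_F)$ with $\xi_F\in\fg$. The Trotter product formula holds both in $G$ and for $C^1$ vector fields, so $F\mapsto\xi_F$ is linear. Moreover
\begin{equation}\label{iso}
\xi_F\in\Ad(g)\fk\iff X_F(gz_0)=0 .
\end{equation}
Hence $\xi_{F_1},\dots,\xi_{F_n}$ form a basis of $\fg/\fk$, and
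\[
(t_1,\dots,t_n)\mapsto\exp(t_n\xi_{F_n})\cdots\exp(t_1\xi_{F_1})K
\]
is a chart of $G/K$. The orbit map carries it to the $C^1$ chart \eqref{chart}. So the orbit map is a $C^1$ diffeomorphism near the base point, and everywhere by $\Gamma$-equivariance. Finally $\Phi^t$ commutes with $\Gamma$, hence with $G$.
\end{proof}

\begin{remark}\label{remb1}
Computing with invariant forms gives $b_1(G/K)=\dim\fg/([\fg,\fg]+\fk)$. So $b_1(M)\leq n$ in Theorem \ref{thmA}. Equality means that the ideal $[\fg,\fg]$ lies in $\fk$. It then acts trivially, and $M$ is a torus.
\end{remark}

\begin{proposition}\label{propreg}
Let $H,F_1,\dots,F_n$ be $C^r$, $r\geq2$, with the $F_i$ independent along $\cM_c^*$. For $c'$ near $c$, the set $\cM_{c'}^*$ is the graph of a closed form that is jointly $C^r$ in $(c',x)$. In particular Mather's function $\alpha_H(c')=H(\cM^*_{c'})$ is $C^r$ near $c$.
\end{proposition}

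\begin{proof}
The $X_i$ are tangent to the Lagrangian $\Lambda_c$, so $F=(F_1,\dots,F_n)$ takes a constant value $a_0$ on it. By the implicit function theorem, the levels $\{F=a\}$ near $\Lambda_c$ are graphs of $1$-forms $\eta_a$, jointly $C^r$ in $(a,x)$.

As $c'\to c$, limits of $c'$-minimizing measures are $c$-minimizing, so $\cM_{c'}^*$ has points arbitrarily close to $\Lambda_c$. By Theorem \ref{thmA} it is a Lagrangian graph on which $F$ is constant. Thus it is the graph of $\eta_{a(c')}$, and $a(c')\to a_0$.

Let $\theta$ be the derivative of $\eta_a$ at $a_0$ in a direction $\dot a\neq0$. Differentiating $F(x,\eta_a(x))=a$ shows that $\theta$ vanishes nowhere, so $\theta$ is not exact. Fix a Riemannian metric on $M$. A $1$-form orthogonal to all divergence-free fields is exact, so we can choose smooth divergence-free fields $Z_1,\dots,Z_n$ such that $a\mapsto\big(\int_M\eta_a(Z_j)\big)_j$ is a local $C^r$ diffeomorphism at $a_0$. Its value at $a(c')$ is a linear function of $c'$. Hence $a(c')$ is $C^r$.
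\end{proof}

We turn to the classification. Its core is the following statement, proved in Section \ref{seckey}.

\begin{proposition}\label{key}
Let $K$ be a closed subgroup of a compact connected Lie group $G$. There is a subspace $\fm\subset\fg$ with $\fg=\fm\oplus\Ad(g)\fk$ for all $g\in G$ if and only if $(\fg,\fk)$ is standard.
\end{proposition}

\begin{lemma}\label{lemcover}
If $(\fg,\fk)$ is standard, then $G/K$ has a finite cover diffeomorphic to $\T^{b_1}\times L\times(S^7)^m$, where $b_1=b_1(G/K)$ and $L$ is a compact simply connected Lie group.
\end{lemma}

\begin{proof}
Write $\fg'=[\fg,\fg]$ and $\fk'=[\fk,\fk]$. Then $\fk\cap\fg'=\fk'$, and $(\fg',\fk')$ is standard. A finite cover of $G$ is the product of a torus and a simply connected group $G'$. Choose a subtorus $\T^{b_1}$ of that torus whose Lie algebra is complementary to the projection of $\fk$. The group $\T^{b_1}\times G'$ is transitive on $G/K$, with isotropy algebra $\fk'$. So $\T^{b_1}\times G'/K'$ is a finite cover of $G/K$, where $K'$ is the connected subgroup with Lie algebra $\fk'$.

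Take the homomorphism of Definition \ref{defstd} for $(\fg',\fk')$ with $b$ minimal. Then
\[
G'=L_0\times\Spin(8)^a\times\Spin(7)^b\times L,
\]
and $K'$ is the graph of a homomorphism $L_0\times\Spin(7)^a\times G_2^b\to L$. Thus $G'/K'$ is a principal $L$-bundle over $(S^7)^{a+b}$, and it suffices to show that this bundle is trivial. Since $\Spin(8)\to S^7$ is trivial, the bundle is pulled back from the one over $(S^7)^b$ associated with a homomorphism $\varphi:G_2^b\to L$. We may treat the simple factors $L_1$ of $L$ separately. The homotopy groups used below are listed in \cite{Mimura}.

If $L_1=G_2$, the corresponding component of $\varphi$ is trivial. Otherwise we could exchange a factor $\Spin(7)$ for $L_1$ and lower $b$.

Let $L_1$ be classical. Every representation of $G_2^b$ is a sum of tensor products of irreducible representations of the factors. These are of real type and have dimension $1$ or at least $7$. Since $\pi_6(SO(N))=0$ for $N\geq7$, the associated $SO(N)$-bundles are trivial. So are their extensions to $SU(N)$ and $Sp(N)$, and their unique lifts to $\Spin(N)$.

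In the remaining cases we use Dynkin's tables \cite{Dynkin}: $G_2\times G_2$ does not embed locally in $F_4$, $E_6$ or $E_7$, and $G_2^3$ does not embed locally in $E_8$. So the bundle is pulled back from $S^7$, or from $S^7\times S^7$ if $L_1=E_8$. It is trivial because $\pi_6(L_1)=0$ and $\pi_{13}(E_8)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly a) implies b). Assume b) and apply Theorem \ref{thmA}. By \eqref{iso}, the span of the $\xi_{F_i}$ is complementary to every $\Ad(g)\fk$. So Proposition \ref{key} gives d), since $C^1$ diffeomorphic smooth manifolds are diffeomorphic.

Assume d). A basis of the subspace $\fm$ of Proposition \ref{key} gives a frame of Killing fields for any $G$-invariant metric, which is c).

Assume c), with Killing fields $Z_1,\dots,Z_n$. The functions $p(Z_i)$ are integrals of $H=|p|^2/2$. They restrict to linear coordinates on each fibre, so they are independent everywhere. This is a).

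The finite cover is given by Lemma \ref{lemcover}, and the products in the statement satisfy d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
If $L\times(S^7)^m$ is not a point, it has dimension at least $3$ and is not aspherical. So either hypothesis gives $b_1(M)=n$, and \cite[Theorem 3.3]{Sor} applies. The manifold $\T^{n-3}\times S^3$ shows that the bound is sharp.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{seckey}

The subspace $\fm$ for a standard pair is constructed in Appendix \ref{app}. Here we prove the converse. We may take $K$ connected.

The plan is as follows. From $\fm$ we obtain a homology class in the complement of the cone $\Ad(G)\fk^\perp$. Its rational non-vanishing confines the relevant simple factors of $G$ to a short list. Two arguments at the prime $2$ then remove everything from the list except Lie groups and $S^7$.

\subsection{Splitting classes}

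Fix an invariant inner product on $\fg$, and put
\[
d=\dim\fk,\qquad B=\Ad(G)\,\fk^\perp,\qquad U=\fg\setminus B,\qquad \tau(X)=-X .
\]
These sets are semialgebraic, so $U$ has the homotopy type of a finite complex. Let $v\in\rH^d(\fg,U;\Z)$ be the restriction of the Thom class of $\fk^\perp$, which generates $\rH^d(\fg,\fg\setminus\fk^\perp;\Z)$. We write $\KU^*$ for complex $K$-theory.

Fix a maximal torus $T$ of $G$ containing a maximal torus $T_K$ of $K$, and a closed chamber $\ft_+$. We use the following form of the convexity theorem \cite[\S\S4, 7]{Sjamaar}.

\medskip
\noindent\textbf{Convexity.} \emph{The set $\Delta=B\cap\ft_+$ is the convex polyhedral cone spanned by the dominant weights $\lambda$ whose irreducible module $V_\lambda$ has a non-zero $K$-fixed vector.}
\medskip

\begin{definition}
A \emph{splitting class} for $(\fg,\fk)$ is a class $\sigma\in\rH_d(\fg,U;\Z)$ such that
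\begin{itemize}
\item[(S1)] $\langle v,\sigma\rangle=\pm1$;
\item[(S2)] $\tau_*\sigma=(-1)^d\sigma$;
\item[(S3)] $\langle\ch E,\sigma\rangle\in\Z$ for all $E\in\KU^*(\fg,U)$.
\end{itemize}
\end{definition}

As before, primes denote derived algebras.

\begin{lemma}\label{lemsplit}
If $\fm$ is complementary to all conjugates of $\fk$, then $(\fg,\fk)$ has a splitting class, and $\fk\cap\fg'=\fk'$.
\end{lemma}

\begin{proof}
The space $\fm^\perp$ has dimension $d$ and meets $B$ only at $0$. Let $\sigma$ be the image of a generator of $\rH_d(\fm^\perp,\fm^\perp\setminus0)$. Then (S1) and (S2) are clear, and (S3) is Bott's integrality theorem.

For the second assertion we average, as in \cite{Tholozan}. A volume form of $\fg/\fm$, regarded as an element of $\bigwedge^d\fg^*$, has constant sign on the oriented subspaces $\Ad(g)\fk$. Its average over $G$ is therefore a bi-invariant, hence closed, $d$-form with non-zero integral over $K$. Suppose that the centre of $\fk$ meets $\fg'$ non-trivially. Then $K$ has a finite cover $S^1\times K_1$ in which $S^1\to G$ is null-homotopic. The map $S^1\times K_1\to G$ is then homotopic to one that factors through $K_1$, so the integral vanishes, a contradiction.
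\end{proof}

\begin{lemma}\label{lemred}
\begin{itemize}
\item[i)] Let $\fl$ be the Lie algebra of a closed subgroup between $K$ and $G$. If $(\fg,\fk)$ has a splitting class, so does $(\fl,\fk)$.
\item[ii)] If $(\fg\oplus\fh,\fk\oplus\fh)$ has a splitting class, so does $(\fg,\fk)$.
\item[iii)] If $(\fg,\fk)$ has a splitting class and $\fk\cap\fg'=\fk'$, then $(\fg',\fk')$ has one.
\end{itemize}
\end{lemma}

\begin{proof}
i) The orthogonal projection $\fg\to\fl$ maps $U$ into the corresponding set for $(\fl,\fk)$. It commutes with $\tau$ and pulls back $v$ to $v$. Push $\sigma$ forward.

ii) The pair of spaces for $(\fg\oplus\fh,\fk\oplus\fh)$ is $(\fg,U)\times(\fh,\fh\setminus0)$. Conditions (S1)--(S3) are preserved by the suspension isomorphism.

iii) By i) we may assume $\fg=\fg'+\fk$. Write $\fg=\fz\oplus\fg'$, and let $B'$, $U'$ be the sets for $(\fg',\fk')$. Then $\fk^\perp$ is the graph of a linear map from $\fk'^\perp\cap\fg'$ to $\fz$. So for large $C$ the set
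\[
B''=\{(\zeta,X):X\in B',\ |\zeta|\leq C|X|\}
\]
contains both $B$ and $0\times B'$. All three sets project properly onto $B'$ with non-empty convex fibres; for $B$ this follows from the convexity of $\Delta$. By the Vietoris--Begle theorem and Alexander duality, the inclusions
\[
(\fg,U)\longleftarrow(\fg,\fg\setminus B'')\longrightarrow(\fz,\fz\setminus0)\times(\fg',U')
\]
induce isomorphisms in homology, hence in $K$-theory. They commute with $\tau$. They also match the Thom classes, because $\fk^\perp$ and $0\times(\fk'^\perp\cap\fg')$ are joined by a path of subspaces contained in $B''$. Conclude as in ii).
\end{proof}

\subsection{Unstable faces}

From now until \S\ref{secend}, $G$ is semisimple and simply connected, and $K$ is semisimple of rank $\rho\geq1$. We regard $\sigma$ and $v$ as classes of degree $d-1$ on $U$. Then $v$ is pulled back from the unit sphere of $\fk$ by the normalized orthogonal projection.

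For a set $I$ of nodes of the Dynkin diagram of $G$, let $C_I$ be the closed cone spanned by the fundamental weights $\omega_i$, $i\in I$. The adjoint orbits through its relative interior are copies of the flag manifold $X_I=G_\C/P_I$. Call $I$ \emph{unstable} if $C_I\cap\Delta=\{0\}$.

Let $Y\subset U$ be the union of the adjoint orbits through the simplices with vertices $\omega_i$, $i\in I$, for all unstable $I$. Let $Y_j$ be the part coming from the sets with $|I|\leq j$. These spaces are $\tau$-invariant.

\begin{lemma}\label{lemretract}
The inclusion $Y\subset U$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Write elements of $\ft_+$ in the basis $\omega_i$. For $\delta\in\Delta\setminus0$, consider the homotopy
\[
\lambda\longmapsto\lambda-s\Big(\min_{i\in\operatorname{supp}\delta}\lambda_i/\delta_i\Big)\delta,\qquad 0\leq s\leq1 .
\]
It preserves $\ft_+\setminus\Delta$, since $\Delta$ is closed under addition. It never enlarges supports, so it extends to a continuous $G$-equivariant homotopy of $U$. It fixes the $\lambda$ whose support does not contain $\operatorname{supp}\delta$, and at $s=1$ it takes values among them. Perform these homotopies in succession for finitely many $\delta$ realizing all supports that occur in $\Delta\setminus0$. Then rescale.
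\end{proof}

\begin{lemma}\label{lemloc}
The restriction of $v$ to $Z=Y_{\rho-1}$ is zero in rational cohomology.
\end{lemma}

\begin{proof}
If $\rho=1$, then $Z$ is empty. Let $\rho\geq2$ and use rational coefficients. We first show that $Z$ is equivariantly formal, by the argument of \cite{Baird}. Let $W$ be the Weyl group of $G$. The fibre of $G/T\times_W(Z\cap\ft)\to Z$ over $X\in\ft$ is $G_X/N_{G_X}(T)$, which is acyclic. Since $\rH^*(G/T)$ is the regular representation of $W$, we get
\[
\dim\rH^*(Z)=\dim\rH^*(Z\cap\ft)=\dim \rH^*(Z^T).
\]
By Borel's criterion \cite{AP}, the spectral sequence of the Borel construction degenerates for $T$, and hence for $T_K$. By localization, $\rH^*_{T_K}(Z)\to\rH^*_{T_K}(Z^{T_K})$ is injective.

The generator of the top cohomology of the sphere $S(\fk)$ lifts to the equivariant class of a $T_K$-fixed point. On the fixed sphere $S(\ft_K)$, this class restricts to an element of $\rH^*(BT_K)$ times the generator of $\rH^{\rho-1}(S(\ft_K))$. It therefore suffices to show that the projection $Z^{T_K}\to S(\ft_K)$ is zero on $\rH^{\rho-1}$.

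Let $C$ be the centralizer of $T_K$ in $G$, with Lie algebra $\mathfrak c$. Then $Z^{T_K}=Z\cap\mathfrak c$. As $\ft_K$ is central in $\mathfrak c$, the projection factors through $(Z\cap\mathfrak c)/C$. This quotient is the intersection of $Z$ with a closed chamber of $C$, which is a polyhedron of dimension at most $\rho-2$.
\end{proof}

Call a node $i$ \emph{essential} if $K_\C$ has an open orbit on $G_\C/P_i$ whose complement has complex codimension at least $2$, and whose stabilizers contain maximal tori of $K_\C$. This depends only on the projection of $\fk$ to the simple ideal of $\fg$ containing $i$. We call that ideal essential too.

\begin{lemma}\label{lemess}
An unstable set has at most $\rho$ nodes. If it has exactly $\rho$ nodes, then they are all essential, and each simple ideal of $\fk$ has non-zero projection to some essential ideal. If a splitting class exists, there is an unstable set with $\rho$ nodes.
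\end{lemma}

\begin{proof}
Let $I$ be unstable and $P=P_I$. The ring of regular functions on the quasi-affine variety $G_\C/[P,P]$ is $\bigoplus_{\lambda\in C_I}V_\lambda^*$. It is factorial and its units are constant, because $G_\C$ is simply connected and $[P,P]$ is connected and has no characters. By instability, its $K$-invariants are constant. Since $K_\C$ has no characters, the numerator and denominator of an invariant rational function in lowest terms are invariant. So invariant rational functions are constant, and by Rosenlicht's theorem $K_\C$ has a dense orbit on $G_\C/[P,P]$. (See \cite[\S\S2--3]{PV} for these facts.)

The dense orbit is preserved by the right action of the torus $P/[P,P]\cong(\C^*)^{|I|}$. Hence the stabilizer $S\subset K_\C$ of a generic point of $X_I$ maps onto this torus. This gives $|I|\leq\operatorname{rank}S\leq\rho$.

If $|I|=\rho$, a maximal torus of $S$ is maximal in $K_\C$ and maps to $P/[P,P]$ with finite kernel. So no simple ideal of $\fk$ projects trivially to all the ideals containing nodes of $I$. For $i\in I$, project the open orbit to $G_\C/P_i$. A divisor in the complement of its image would be the zero set of an invariant section of a positive line bundle, contradicting instability. So $i$ is essential.

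The last assertion follows from (S1) and Lemmata \ref{lemretract} and \ref{lemloc}.
\end{proof}

\subsection{Essential ideals}

\begin{lemma}\label{lemlist}
Let $\fg_a$ be an essential ideal and $\fk_a$ the projection of $\fk$ to it. Then $\fk_a$ is simple. Either $\fk_a=\fg_a$, or $(\fg_a,\fk_a)$ is isomorphic to one of
\begin{gather*}
(\so(2k+2),\so(2k+1)),\ k\geq2;\qquad(\su(2k),\fsp(k)),\ k\geq3;\\
(\mathfrak e_6,\mathfrak f_4);\qquad(\so(7),\fg_2).
\end{gather*}
\end{lemma}

These are the pairs with $\fg_a$ simple in Ressayre's classification of spherical pairs of minimal rank \cite{Ressayre}. Our hypothesis concerns a single Grassmannian rather than the full flag variety, so we cannot quote that result. Step 5 below is modelled on its proof.

\begin{proof}
In this proof we drop the index $a$, complexify everything, take $K$ simply connected, and let $\rho$ be its rank. Let $x$ be a point of the open orbit $\Omega\subset G/P_i$ whose stabilizer $S$ contains $T_K$. Choose $T\supset T_K$ fixing $x$. Let $R_G$, $R_K$ be the root systems, and let $\bar\alpha$ denote the restriction of $\alpha\in R_G$ to $\ft_K$. We say that $\alpha$ lies \emph{over} $\bar\alpha$. The roots of $\fs$ form a disjoint union $R_0\cup\Psi$, where $R_0=-R_0$ belongs to a Levi factor $\mathfrak r$ and $\Psi$ belongs to the nilradical.

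\smallskip
\emph{Step 1: $\fk$ is simple, $R_0$ has rank $\rho-1$, and $\Psi$ spans $\ft_K^*$.}
By the codimension hypothesis, $\pi_1(\Omega)=0$ and $\pi_2(\Omega)=\Z$. So $S$ is connected and $\pi_1(S)=\Z$, which means that the centre of $\mathfrak r$ is a line. Regular functions on $\Omega$ are constant, so $S$ lies in no proper reductive subgroup of $K$.

Let $\fk_\Psi$ be the subalgebra generated by the root spaces of $\pm\Psi$. It is normalized by $\mathfrak r$, and $\fk_\Psi+\mathfrak r$ is a reductive subalgebra containing $\fs$. Hence $\fk_\Psi+\mathfrak r=\fk$, and $\fk_\Psi$ is an ideal. The complementary ideal lies in $\fs$, so it acts trivially on $\Omega$ and is zero. Thus $\Psi$ spans $\ft_K^*$ and meets every simple ideal of $\fk$. For each simple ideal, the sum of its roots in $\Psi$ is a non-zero character of $\mathfrak r$. These characters are independent, so there is only one simple ideal.

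\smallskip
\emph{Step 2: $\Psi$ contains a long root.}
(In the simply laced case all roots count as long.) Suppose not. Recall that any root that is the sum of an element of $\Psi$ and an element of $R_0\cup\Psi$ lies in $\Psi$.

In types $B$ and $G_2$, two non-proportional short roots generate a long root under addition. This is a contradiction, since $\Psi$ spans.

In types $C$ and $F_4$, suppose $\delta\in R_0$ is long, and take $\gamma\in\Psi$ not orthogonal to it. Then $\gamma+s_\delta\gamma$ is a long root in $\Psi$. So $R_0$ is a closed subsystem of rank $\rho-1$ consisting of short roots. In $F_4$ it would contain two orthogonal short roots, and their sum is long. In $C_\rho$ it equals $\{\varepsilon_i-\varepsilon_j\}$ after changes of sign. Then $\Psi$ contains some $\pm(\varepsilon_i+\varepsilon_j)$, and hence $\pm2\varepsilon_i$. Both cases are contradictory.

\smallskip
\emph{Step 3: a long coroot of $K$ is a coroot of $G$.}
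The stabilizer of $x$ in $G$ has roots $\{\alpha:(\alpha,\lambda)\geq0\}$, where $\lambda$ is a Weyl conjugate of $\omega_i$. Put $R^\lambda=\{\alpha:(\alpha,\lambda)>0\}$. The tangent space at $x$ is $\fk/\fs$, so
\begin{equation}\label{star}
\alpha\mapsto\bar\alpha\ \text{ is a bijection from }R^\lambda\text{ onto }R_K\setminus(R_0\cup-\Psi).
\end{equation}
Let $\gamma\in\Psi$ be long, and let $\alpha\in R^\lambda$ lie over it. By \eqref{star}, $\pm\alpha$ are the only roots over $\C\gamma$ that are not orthogonal to $\lambda$. If $\delta$ is another root over $\C\gamma$, so is $s_\alpha\delta$. Both are orthogonal to $\lambda$, and therefore $\delta\perp\alpha$.

It follows that the centralizer of $\ker\gamma\subset\ft_K$ in $\fg$ is $\mathfrak{sl}_2(\alpha)\oplus\fg_0$, where $\fg_0$ commutes with $\lambda$ and $\alpha^\vee$. Projecting the $\mathfrak{sl}_2$-triple of $\gamma$ to $\fg_0$, we find that $h=\gamma^\vee-\alpha^\vee$ is zero or the neutral element of a triple in $\fg_0$.

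Suppose $h\neq0$. Since $\fg$ is simple, the roots not orthogonal to $\alpha$ span $\ft^*$. So one of them, $\delta$, has $\delta(h)\neq0$. Replacing $\delta$ by $-\delta$ or $\pm s_\alpha\delta$ if necessary, we may assume $\delta\in R^\lambda$. The joint eigenspace of $\lambda$ and $\alpha^\vee$ containing $\fg_\delta$ is a module for the triple. So there is $\delta'\in R^\lambda$ with $\delta'(\alpha^\vee)=\delta(\alpha^\vee)$ and $\delta'(h)=-\delta(h)$. One of $\delta,\delta'$ takes on $\gamma^\vee$ a value of modulus $|\delta(\alpha^\vee)|+|\delta(h)|\geq2$. It lies over a root of $K$, which must be $\pm\gamma$ because $\gamma$ is long. So it equals $\alpha$, contradicting $\alpha(h)=0$. Thus $\gamma^\vee=\alpha^\vee$.

\smallskip
\emph{Step 4: every root of $G$ lies over a root of $K$, and exactly one lies over each long root.}
Let $\delta\in R_G$ have $\delta(\gamma^\vee)\neq0$. One of $\delta$, $s_\alpha\delta$ is not orthogonal to $\lambda$, and $\overline{s_\alpha\delta}=s_\gamma\bar\delta$. So $\bar\delta\in R_K$ by \eqref{star}. By symmetry under the Weyl group of $K$, every non-zero $T_K$-weight of $\fg$ is a root of $K$.

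No root $\delta$ lies over $0$. Indeed, such a $\delta$ is orthogonal to $\lambda$. Since $R^\lambda$ spans $\ft^*$, the reflection $s_\delta$ would move some element of $R^\lambda$ to another one with the same restriction, contradicting \eqref{star}.

Finally, a second root over $\gamma$ would be orthogonal to $\alpha$ by Step 3, yet take the value $2$ on $\alpha^\vee=\gamma^\vee$.

\smallskip
\emph{Step 5: Dynkin diagrams.}
By Step 4, two roots over the same $\beta\in R_K$ have neither sum nor difference in $R_G$. Considering the centralizer of $\ker\beta$, we get
\begin{equation}\label{coroot}
\beta^\vee=\sum_{\bar\delta=\beta}\delta^\vee .
\end{equation}
Pull back a positive system from $R_K$ to $R_G$. Roots over simple roots are simple. Conversely, let $\bar\delta$ be positive and not simple, and choose a simple $\beta$ with $\bar\delta(\beta^\vee)>0$. By \eqref{coroot}, $\delta-\delta_1$ is a root for some $\delta_1$ over $\beta$. This root is positive, so $\delta$ is not simple.

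If exactly one root lies over each root of $K$, then $\fg=\fk$. Otherwise $s\geq2$ roots lie over each short root. Let $\alpha_0$ lie over a long simple root, and let $\alpha_1,\dots,\alpha_s$ lie over an adjacent short one. By \eqref{coroot}, $\alpha_j(\alpha_0^\vee)=-1$ for each $j\geq1$, and $\sum_{j\geq1}\alpha_0(\alpha_j^\vee)$ equals $-3$ in type $G_2$ and $-2$ otherwise. So for $G_2$ the diagram of $G$ is $B_3$ or $D_4$.

In the other types $s=2$. Applying \eqref{coroot} to the remaining pairs of nodes shows that the diagram of $G$ consists of the chain of long nodes with two copies of the chain of short nodes attached, all edges being simple. This gives $D_{\rho+1}$, $A_{2\rho-1}$, $E_6$ for $B_\rho$, $C_\rho$, $F_4$ respectively.

In all cases, a simple root vector of $\fk$ is a combination of the simple root vectors of $\fg$ over it. Its coefficients are non-zero by \eqref{coroot}, and conjugating by $T$ makes them equal to $1$. So the embedding is the usual one.

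It remains to exclude $G_2\subset D_4$. The three $8$-dimensional modules have $G_2$-fixed vectors, and each of these gives an invariant divisor in the corresponding $G/P_i$. So $i$ is the central node, $\lambda$ is a root, and $|R^\lambda|=9$. The roots of $D_4$ over long roots lie in $\ft_K$. If $\bar\lambda$ is long, then $(\delta,\lambda)$ depends only on $\bar\delta$, so $R^\lambda$ contains three roots over one short root. If $\bar\lambda$ is short, it is orthogonal to a pair of long roots, so $R^\lambda$ lies over at most $2$ long and $6$ short roots. Both cases contradict \eqref{star}.
\end{proof}

\subsection{Discarding the other ideals}

For a non-empty set $J$ of nodes, the Schubert cells of $X_J$ are indexed by the $w\in W$ whose descent set $D(w)=\{i:\ell(ws_i)<\ell(w)\}$ is contained in $J$. For unstable $J$, multiply them by the open simplex of $J$. This gives a CW decomposition of $Y$ into cells $e(w,J)$ of dimension $2\ell(w)+|J|-1$.

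Under $X_J\to X_{J\setminus j}$, the cell of $w$ maps isomorphically onto a cell if $j\notin D(w)$, and loses at least two real dimensions otherwise. Since Schubert cells have even dimension, the augmented cellular complex has boundary
\begin{equation}\label{bdry}
\partial e(w,J)=\sum_{j\in J\setminus D(w)}\pm\,e(w,J\setminus j),
\end{equation}
with the usual simplicial signs.

\begin{lemma}\label{lemtransfer}
Let $\rho\geq2$ and $\fg=\fg^1\oplus\fg^2$, with $\fk$ projecting injectively to $\fg^1$. Suppose that there is exactly one unstable set $I$ with $\rho$ nodes, that it consists of nodes of $\fg^1$, and that no other node of $\fg^1$ is unstable. If $(\fg,\fk)$ has a splitting class, so does $(\fg^1,\fk)$.
\end{lemma}

\begin{proof}
The cone $B$ for $(\fg^1,\fk)$ is $B\cap\fg^1$. So its complex is $Y^1=Y\cap\fg^1$, the union of the orbits through the closed simplex of $I$, and its class $v$ is the restriction of ours, up to sign. Put $\partial Y^1=Y^1\cap Y_{\rho-1}$. Then $Y/Y_{\rho-1}=Y^1/\partial Y^1$.

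The homology of this quotient is free on the cells $e(w,I)$. By \eqref{bdry}, for fixed $w$ the cells $e(w,J)$ with $D(w)\subset J\subset I$ span an acyclic complex, unless $D(w)=I$. So $\widetilde\rH_*(Y^1)$ is the direct summand of $\rH_*(Y^1,\partial Y^1)$ spanned by the $e(w,I)$ with $D(w)=I$. Both groups are free and lie in degrees of a single parity. Hence the Atiyah--Hirzebruch spectral sequences collapse, and
\[
\KU^*(Y,Y_{\rho-1})=\KU^*(Y^1,\partial Y^1)\longrightarrow\widetilde{\KU}{}^*(Y^1)
\]
is onto.

Represent $\sigma$ by a cellular cycle $z_I+z'$, where $z_I$ involves only cells $e(w,I)$ and $z'$ lies in $Y_{\rho-1}$. The boundary \eqref{bdry} lowers $|J|$ by exactly one, so both summands are cycles. Let $\sigma^1\in\rH_{d-1}(Y^1)$ be the class of $z_I$. It satisfies (S1) by Lemma \ref{lemloc}. It is the unique class with the same image as $\sigma$ in $\rH_{d-1}(Y,Y_{\rho-1})$, so it satisfies (S2). Finally, any $E\in\widetilde{\KU}{}^*(Y^1)$ lifts to some $\tilde E\in\KU^*(Y,Y_{\rho-1})$, and $\langle\ch E,\sigma^1\rangle=\langle\ch\tilde E,\sigma\rangle\in\Z$.
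\end{proof}

\subsection{Three families of symmetric pairs}\label{secsym}

The first three entries in Lemma \ref{lemlist} are symmetric pairs. Let $\theta$ be the involution. We read the following from their Satake diagrams \cite[Ch.~X]{Helgason}. For a suitable $\theta$-stable torus and chamber,
\[
\fk^\perp=\Ad(K)C_J,\qquad\Delta=C_J,
\]
where $J=\{1\}$, $\{2,4,\dots,2k-2\}$, $\{1,6\}$ respectively, in Bourbaki's numbering. The involution is $-1$ on the span of $C_J$ and $+1$ on the simple roots outside $J$. In each case the number of nodes outside $J$ is the rank of $\fk$.

\begin{lemma}\label{lemparity}
The pairs $(\su(2k),\fsp(k))$, $k\geq3$, and $(\mathfrak e_6,\mathfrak f_4)$ have no splitting class.
\end{lemma}

The opposition involution plays here a role like the one it has in Benoist's obstruction \cite{Benoist}.

\begin{proof}
Use coefficients $\Z/2$. By Alexander duality, a splitting class gives a $\tau$-invariant class $u\in\rH_c^{\dim\fk^\perp}(B)$ whose restriction to $\fk^\perp$ is non-zero.

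The cone $B$ has an open stratum $X_J\times C_J^\circ$, where $C_J^\circ$ is the relative interior. Decompose $B$ into Schubert cells times open faces of $C_J$; the boundary is again given by \eqref{bdry}. It follows that extension by zero, $\rH^{*-|J|}(X_J)\to\rH_c^*(B)$, kills the Schubert classes $[w]$ with $D(w)\neq J$ and maps the span of the others isomorphically onto $\rH_c^*(B)$. So $u$ comes from a unique class
\[
y=\sum_{D(w)=J}c_w[w].
\]
Realize $X_J$ as the orbit of a point $\lambda\in C_J^\circ$, and let $N=X_J\cap\fk^\perp$. Then $\fk^\perp$ meets the open stratum in $N\times C_J^\circ$, so $\langle y,[N]\rangle=1$.

Let $w_0$ be the longest element of $W$. On the open stratum, $\tau$ acts on the factor $X_J$ by right multiplication by $w_0$. The ring $\rH^*(G/T;\Q)$ is generated in degree two, and $-w_0$ is a diagram automorphism. Hence $\tau$ sends $[w]$ to $\pm[w_0ww_0]$, and the invariance of $u$ gives $c_w=c_{w_0ww_0}$.

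The submanifold $N$ has half the dimension of $X_J$. It is the fixed set of the involution $\iota=-\theta$, which sends $\Ad(g)\lambda$ to $\Ad(\theta g)\lambda$. Let $w_1$ be the longest element of the stabilizer of $\lambda$ in $W$. This stabilizer has type $A_1^k$ or $D_4$, so $\theta=-w_1$ on $\ft$. As $w_1$ fixes $\rH^*(X_J;\Q)\subset\rH^*(G/T;\Q)$, the map $\iota^*$ is $\pm1$ in each degree. It is thus the identity modulo $2$.

Arnol'd's lemma (\cite{Arnold2}, \cite[Ch.~VII, \S7]{Bredon}) says that, for a smooth involution of a closed manifold $X$ with fixed set $N$ of half dimension, $\langle y,[N]\rangle=\langle y\cup\iota^*y,[X]\rangle$ modulo $2$ for all $y$ of middle degree. Therefore
\[
1=\langle y^2,[X_J]\rangle=\sum_wc_w\,\langle[w]^2,[X_J]\rangle .
\]
The terms with $w\neq w_0ww_0$ cancel in pairs. The Schubert class dual to $[w]$ is $[w_0ww_1]$. If $w$ commutes with $w_0$, then $w_0ww_1=ww_0w_1\neq w$, so $[w]^2=0$. The sum vanishes, a contradiction.
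\end{proof}

\begin{lemma}\label{lemsphere}
If $(\so(2k+2),\so(2k+1))$, $k\geq2$, has a splitting class, then $k=3$.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the unit sphere of $\fg$. The set $\cQ=B\cap\mathbb S$ is the Grassmannian of oriented $2$-planes, that is, the complex quadric of dimension $2k$. The sphere $\Sigma=\fk^\perp\cap\mathbb S\cong S^{2k}$ is contained in the complement of a hyperplane section. We have
\[
\rH_d(\fg,U)\cong\rH_d(\mathbb S,\mathbb S\setminus\cQ)\cong\rH_{2k}(\cQ).
\]
The last group has a basis $P_+,P_-$ formed by linear subspaces $\C P^k$ from the two rulings. Let $\sigma$ correspond to $y=aP_++bP_-$. The hyperplane class $x$ vanishes on $\Sigma$, so $[\Sigma]$ is a multiple of $P_+-P_-$. By (S1), $y\cdot[\Sigma]=\pm1$. Since $y\cdot(P_+-P_-)=\pm(a-b)$, the integer $a+b$ is odd.

Consider the exact sequence
\[
\KU^*(\fg,U)\to\KU^*(\mathbb S,\mathbb S\setminus\cQ)\to\KU^{*+1}(\fg,\fg\setminus0)=\Z .
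\]
The class supported at a point of $\cQ$ maps to a generator, and its Chern character has degree $\dim\mathbb S>d$. So (S3) holds for all classes in the middle group. Apply it to the Gysin images of classes $E\in\KU(\cQ)$. As $\mathbb S$ is stably parallelizable, the Riemann--Roch formula gives $\langle\ch E\cdot\Td\cQ,\,y\rangle\in\Z$.

Put $t=1-e^{-x}$. Then $\Td\cQ=(x/t)^{2k+1}(1-t/2)$. For $0\leq j\leq k$, take $E$ with $\ch E=e^{-x}t^{k-j}$. The pairing equals $a+b$ times
\[
\operatorname{Res}\;x^{-k-1}(x/t)^{2k+1}(1-t/2)\,t^{k-j}e^{-x}\,dx
=\operatorname{Res}\;(x/t)^k(1-t/2)\,t^{-j-1}\,dt .
\]
So the coefficients $f_1,\dots,f_k$ of
\[
f(t)=\Big(1+\frac t2+\frac{t^2}3+\cdots\Big)^k\Big(1-\frac t2\Big)
\]
have odd denominators.

Now $f(2z)\equiv(1+z)^{k+1}$ modulo $2$. Hence $\binom{k+1}j$ is even for $1\leq j\leq k$, and $k+1$ is a power of $2$. Also $f_2=k(3k-1)/24$ with $k$ odd, which forces $k\equiv3\pmod 8$. Together these give $k=3$.
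\end{proof}

\subsection{Conclusion}\label{secend}

Suppose that $\fm$ exists. By Lemmata \ref{lemsplit} and \ref{lemred}, $\fk\cap\fg'=\fk'$ and the semisimple pair $(\fg',\fk')$ has a splitting class. Let $\fk_1,\dots,\fk_r$ be the simple ideals of $\fk'$. By Lemma \ref{lemlist}, each essential ideal $\fg_a$ of $\fg'$ receives a non-zero projection from exactly one $\fk_j$. We say that it is \emph{attached} to $\fk_j$. By Lemma \ref{lemess}, every $\fk_j$ has an ideal attached to it.

We claim that every $\fk_j$ has an attached ideal $\fg_{a(j)}$ for which $(\fg_{a(j)},\fk_j)$ is
\[
(\fk_j,\fk_j),\qquad(\so(8),\so(7))\qquad\text{or}\qquad(\so(7),\fg_2).
\]
Suppose this fails for $\fk_1$. By Lemma \ref{lemlist}, all the ideals attached to $\fk_1$ give the same pair $(\tilde\fk_1,\fk_1)$, since that pair is determined by the type of $\fk_1$. By Lemmata \ref{lemparity} and \ref{lemsphere}, this pair has no splitting class.

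All automorphisms of $\fk_1$ are inner. So the projection of $\fk_1$ to the sum of its attached ideals extends to a diagonal embedding of $\tilde\fk_1$. For $j\geq2$, identify $\fk_j$ with its projection to the sum of its attached ideals. Put
\[
\fg^1=\tilde\fk_1\oplus\fk_2\oplus\dots\oplus\fk_r,
\]
and let $\fg^2$ be the sum of the simple ideals of $\fg'$ that are not essential. Then $\fk'\subset\fg^1\oplus\fg^2\subset\fg'$, so $(\fg^1\oplus\fg^2,\fk')$ has a splitting class by Lemma \ref{lemred} i).

For this new pair, all essential nodes lie in $\fg^1$. The nodes in the set $J$ of \S\ref{secsym} for $\tilde\fk_1$ are not unstable. The other nodes of $\fg^1$ number exactly $\rho=\operatorname{rank}\fk'\geq2$. By Lemma \ref{lemess} they form the unique unstable set with $\rho$ nodes. So $(\fg^1,\fk')$ has a splitting class by Lemma \ref{lemtransfer}, and $(\tilde\fk_1,\fk_1)$ has one by Lemma \ref{lemred} ii). This contradiction proves the claim.

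In each of the three cases, $\fk_j$ has zero centralizer in $\fg_{a(j)}$. So the centre of $\fk$ projects to zero in $\fg_{a(j)}$. Since $\fk\cap\fg'=\fk'$, it projects isomorphically onto a subspace $\fz_1$ of the centre of $\fg$. The orthogonal projection
\[
\fg\longrightarrow\fz_1\oplus\fg_{a(1)}\oplus\dots\oplus\fg_{a(r)}
\]
maps $\fk$ isomorphically onto $\fz_1\oplus\fk_1\oplus\dots\oplus\fk_r$. Hence $(\fg,\fk)$ is standard.\qed

\appendix
\section{Examples}\label{app}

\subsection{Standard pairs}
Let $\fm_8\subset\so(8)$ be the space of left multiplications by imaginary octonions. It has dimension $7$, and its non-zero elements are invertible. So it is complementary to every conjugate of $\so(7)$.

Let $\fm_7\subset\so(7)$ be the space of cross products $u\times(\cdot)$, $u\in\R^7$. It has dimension $7$. The eigenvalues of $u\times(\cdot)$ are $0$ and $\pm i|u|$, the latter each with multiplicity three. An element of $\fg_2$ has eigenvalues $0,\pm ia_1,\pm ia_2,\pm ia_3$ with $a_1+a_2+a_3=0$, so the $|a_j|$ cannot be equal and non-zero. Thus $\fm_7$ is complementary to every conjugate of $\fg_2$.

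For a standard pair, let $\fm$ be the preimage of $0\oplus\fm_8^a\oplus\fm_7^b$ under the homomorphism of Definition \ref{defstd}. It has dimension $\dim\fg-\dim\fk$ and meets each conjugate of $\fk$ only at $0$. This proves the ``if'' part of Proposition \ref{key}.

\subsection{All homogeneous spaces occur in Theorem \ref{thmA}}
Give $M=G/K$ an invariant metric. Let $Z$ be the vector field of an element of the centre of $\fg$, and put $H=\frac12|p|^2+p(Z)$. The Lagrangian is $\frac12|\dot x-Z|^2\geq0$, and $Z$ preserves the volume. So $\cM_0^*$ is the zero section, with the flow of $Z$ on it. Each $\xi\in\fg$ gives an integral $p(\xi_M)$, and at any given point $n$ of these are independent.

\subsection{A regular point of the Aubry set is not enough}
Take the pendulum $H=\frac12p^2+\cos x$ on $T^*S^1$, and let $c$ be the class of the upper separatrix. Then $\cA_c^*$ is the closure of that separatrix, and $dH\neq0$ at all but one of its points. Yet $\cA_c^*$ is not a $C^1$ graph, and $\cM_c^*$ is a single point.

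\end{document}
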